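\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,esint}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\bad}{\mathcal{B}}
\newcommand{\cpt}{\mathcal{K}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal equilibration rates]{Optimal equilibration rates for degenerate \\
cross-diffusion population models \\ with volume filling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Weak solutions to degenerate cross-diffusion systems with volume filling and no-flux boundary conditions are shown to become strictly positive and H\"older continuous after a finite time, and to converge to equilibrium exponentially fast in a H\"older norm. The rate is the spectral gap of the linearized problem, and it is optimal. The result holds for large data on Lipschitz domains of any dimension, with external potentials, and for degeneracies of any order, including infinite order. No entropy inequality is assumed, since every weak solution turns out to satisfy the entropy equality. The main tool is a local entropy estimate weighted by the time integral of the mobility.
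\end{abstract}

\maketitle

\section{Introduction}

This note determines the speed at which multi-species diffusion systems with volume filling approach equilibrium. These systems are diffusion limits of random walks on lattices with sites of finite capacity \cite{ZaJu17}, and they serve as models for cells and ions in crowded environments \cite{BDPS10,GeJu18}. Their mobility vanishes wherever no free space is left. Zamponi and J\"ungel \cite{ZaJu17} proved exponential equilibration when it vanishes to first order. For stronger degeneracies, Chen, J\"ungel, Lin, and Liu \cite{CJLL24} obtained convergence in $L^p(\Omega)$, $p<\infty$, without a rate. They did not expect an exponential rate, and they left the case of drift terms open. We show that the convergence is exponential and uniform, with or without drift, and we find the best exponent.

The volume fractions $u=(u_1,\ldots,u_n)$ solve
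\begin{align}
  & \pa_t u_i=\diver F_i,\quad F_i=\sum_{j=1}^n A_{ij}(u)\na u_j+m_i(u)\na\Phi_i
  \quad\mbox{in }\Omega,\ t>0, \label{1.eq}\\
  & F_i\cdot\nu=0\quad\mbox{on }\pa\Omega,\qquad u_i(\cdot,0)=u_i^0\quad\mbox{in }\Omega,
  \qquad i=1,\ldots,n. \label{1.bic}
\end{align}
Here $\nu$ is the outer normal and $\Phi_i(x)$ are given potentials. In terms of the free volume $u_0=1-\sum_{i=1}^n u_i$, the mobilities are $m_i(u)=D_iu_ip_i(u)q(u_0)$, and
\begin{equation}\label{1.A}
  A_{ij}(u)=D_ip_i(u)q(u_0)\delta_{ij}+D_iu_ip_i(u)q'(u_0)+D_iu_iq(u_0)\pa_jp_i(u),
\end{equation}
where $\pa_j=\pa/\pa u_j$. The system studied in \cite{CJLL24} corresponds to $\Phi=0$. On the simplex $\dom=\{u\in(0,1)^n:u_0>0\}$, we use the entropy density of \cite{ZaJu17},
\begin{equation}\label{1.h}
  h(u)=\sum_{i=1}^n\big(u_i(\log u_i-1)+1\big)+\int_1^{u_0}\log q(s)ds+\chi(u).
\end{equation}
It extends to $\overline\dom$, possibly with the value $+\infty$ at $u_0=0$. Our standing hypotheses are:
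\begin{itemize}
\item[\bf (H1)] Data: $\Omega\subset\R^d$ ($d\ge1$) is a bounded Lipschitz domain, $D_i>0$, and $\Phi_i\in W^{1,\infty}(\Omega)$.
\item[\bf (H2)] Initial datum: $u^0:\Omega\to\overline\dom$ is measurable, $h(u^0)\in L^1(\Omega)$, and $\bar u:=\fint_\Omega u^0dx\in\dom$.
\item[\bf (H3)] Functions $p_i$: $p_i=\exp(\pa_i\chi)$ for a convex function $\chi\in C^3(\overline\dom)$.
\item[\bf (H4)] Function $q$: $q\in C^3([0,1])$, $q(0)=0$, $q(1)=1$, and $q'>0$ on $(0,1]$.
\end{itemize}
Then $\pa_ih(u)=\log(u_ip_i(u)/q(u_0))$ and $A=Mh''$, where $M=\operatorname{diag}(m_1,\ldots,m_n)$.

Set $w=\sqrt{q(u_0)}$. A \emph{weak solution} is a measurable function $u:\Omega\times(0,\infty)\to\overline\dom$ such that, for all $T>0$ and $i=1,\ldots,n$,
$$
  w,\ w\sqrt{u_i}\in L^2(0,T;H^1(\Omega)),\quad \pa_tu_i\in L^2(0,T;H^1(\Omega)'),\quad
  u_i(0)=u_i^0\mbox{ in }H^1(\Omega)',
$$
and $\int_0^T\langle\pa_tu_i,\varphi\rangle dt=-\int_0^T\int_\Omega F_i\cdot\na\varphi\,dxdt$ for all $\varphi\in L^2(0,T;H^1(\Omega))$, where
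$$
  F_i=D_iw\big(\na(wu_ip_i(u))-3u_ip_i(u)\na w\big)+m_i(u)\na\Phi_i.
$$
For $\Phi=0$, such solutions were constructed in \cite{ZaJu17} by the boundedness-by-entropy method \cite{Jue15}; see \cite{CJLL24} for unequal $D_i$. We do not discuss existence for $\Phi\ne0$. Our results apply to every weak solution, however it was obtained.

The steady state is the unique function of the form $u^\infty=(h')^{-1}(\mu-\Phi)$, $\mu\in\R^n$, with mean value $\bar u$ (Lemma \ref{lem.steady}). The relative entropy is
$$
  H(t)=\int_\Omega h^*(u(t)|u^\infty)dx,\qquad h^*(u|b)=h(u)-h(b)-h'(b)\cdot(u-b).
$$
With $W=h''(u^\infty)^{-1}$, linearization at $u^\infty$ leads to the Neumann eigenvalue problem $-\diver(M(u^\infty)\na e)=\lambda We$. We denote by $\lambda$ its first positive eigenvalue,
\begin{equation}\label{1.lam}
  \lambda=\min\bigg\{\sum_{i=1}^n\int_\Omega m_i(u^\infty)|\na e_i|^2dx:
  \int_\Omega We\,dx=0,\ \int_\Omega e\cdot We\,dx=1\bigg\}.
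\end{equation}

Hypothesis (H5) of \cite{CJLL24} requires that $q$ is convex, that $q/q'$ is concave, and that $s^\beta q'(s)/q(s)$ has a finite positive limit at $s=0$ for some $\beta\in[0,1]$. We need none of this for the convergence. For the rate, we replace it by:
\begin{itemize}
\item[\bf (H5$'$)] $\lim_{s\to0}q(s)/q'(s)=0$ \emph{or} $\log q\in L^1(0,1)$.
\end{itemize}
Since $\int_0^1(q'/q)ds=\infty$, we always have $\liminf_{s\to0}q/q'=0$. Thus the first alternative only asks that the limit exists, and it does not restrict how flat $q$ may be. It holds for every convex $q$ (as $q/q'\le s$) and for every log-concave $q$. Examples are $s^k$ with $k\ge1$, $\exp(1-s^{-k})$ with $k>0$, and $\exp(e-e^{1/s})$.

\begin{theorem}[Optimal equilibration rate]\label{thm.main}
Let Hypotheses (H1)--(H4) hold and let $u$ be a weak solution to \eqref{1.eq}--\eqref{1.A} with $H(0)\le H_0$.
\begin{itemize}
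\item[(i)] The solution belongs to $C^0([0,\infty);L^2(\Omega))$ and satisfies the entropy equality \eqref{2.ee}. Moreover, $u(t)\to u^\infty$ in $L^p(\Omega)$ as $t\to\infty$ for all $1\le p<\infty$.
\end{itemize}
If (H5$\,'$) holds as well, then:
\begin{itemize}
\item[(ii)] There exist $\alpha\in(0,1)$ and $T$, $C>0$, depending only on $\Omega$, $D_i$, $\Phi$, $\chi$, $q$, $\bar u$, and $H_0$, such that for all $t\ge T$,
$$
  \|u(t)-u^\infty\|_{C^{0,\alpha}(\overline\Omega)}\le C\sqrt{H(0)}\,e^{-\lambda t},
  \qquad u_i(t)\ge\frac1C\quad\mbox{for }i=0,\ldots,n.
$$
\item[(iii)] As $t\to\infty$, $e^{\lambda t}(u(t)-u^\infty)$ converges uniformly to $We^*$, where $e^*$ lies in the eigenspace of $\lambda$. There are Lipschitz initial data with mean $\bar u$, arbitrarily close to $u^\infty$, such that $e^*\ne0$ for every corresponding weak solution. In this sense, the rate $\lambda$ is optimal.
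\end{itemize}
\end{theorem}

Part (i) already contains \cite[Theorem 1]{CJLL24}, without (H5), without convexity of $\Omega$, and without assuming an entropy inequality. If $\Phi=0$, then $u^\infty=\bar u$, and separation of variables gives
$$
  \lambda=\lambda_\Omega\,\lambda_{\min}(A(\bar u)),
$$
where $\lambda_\Omega$ is the first positive Neumann eigenvalue of $-\Delta$ and $\lambda_{\min}$ denotes the smallest eigenvalue. For example, $\lambda=\lambda_\Omega q(\bar u_0)$ if $n\ge2$ and $D_i=p_i=1$. The decay can therefore be very slow in a crowded domain, but it remains exponential.

The proof has three ingredients. First, a commutator argument in the style of DiPerna and Lions \cite{DiLi89} gives a chain rule for weak solutions, although $\na u$ need not be square integrable. Second, the entropy production controls $\|u-u^\infty\|_{L^2(\Omega)}^2$. Here we borrow from \cite{CJLL24} the idea of applying a functional inequality to products containing the factor $q(u_0)$. We use the Poincar\'e inequality and choose products that depend only on $h'(u)+\Phi$, so that the drift causes no error. Third, we show that a solution which is close to $u^\infty$ in $L^2$ is close to $u^\infty$ in a H\"older norm. After that, the equations can be linearized.

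The third step is the main difficulty. It follows the scheme of partial regularity theory \cite{GiSt82}, which was combined with relative entropies by Braukhoff, Raithel, and Zamponi \cite{BRZ22}. In our case, the mobility degenerates, and for very flat $q$ the entropy density is unbounded, so that a tiny crowded set may store a large amount of entropy. We discount such sets by a weight depending on $\int q(u_0(x,t))dt$. The gradient of the weight is controlled by a Hardy inequality in time, and the remaining critical term is absorbed by a correction of the entropy near $u_0=0$; see Lemma \ref{lem.key}.

We close with some related work. Convergence without rate for $D_i=p_i=1$ and $q(s)=s$ goes back to \cite{BDPS10}. Exponential decay for another size-exclusion model is proved in \cite{HoBu22}, and the large-time behavior of a finite-volume scheme with Poisson coupling is studied in \cite{CHM24}. Geltner and J\"ungel \cite{GeJu26} recently obtained exponential decay in $L^r(\Omega)$, $r\le2$, for general systems satisfying $z\cdot h''(u)A(u)z\ge c\sum_iu_i^{2s-2}z_i^2$ with a Boltzmann or Tsallis entropy. This condition fails for \eqref{1.A} if $n\ge2$, since $A(u)z=O(q(u_0))$ whenever $\sum_iz_i=0$. For a steric Poisson--Nernst--Planck system, Hao, Kong, Lam, and Liu \cite{HKLL26} identified the linearized rate as the limit of the best entropy-production constants near equilibrium and as the decay rate of small strong perturbations.


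\section{Proof of Theorem \ref{thm.main}}

Constants $c$, $C>0$ depend only on the quantities listed in Theorem \ref{thm.main} (ii). We write $q$ for $q(u_0)$ when no confusion can arise, and we sometimes omit $dx$ and $dt$.

There is $r_\Omega\in(0,1]$ such that, in every ball $B_{r_\Omega}(x_0)$ with $x_0\in\overline\Omega$, the domain agrees after a rotation with an epigraph $O=\{x_d>\gamma(x')\}$, where the Lipschitz constant of $\gamma$ is bounded independently of $x_0$. All epigraphs below obey this bound. The \emph{folding map} $\Theta(x)=(x',|x_d|+\gamma(x'))$ sends each of the half-spaces $\{\pm x_d>0\}$ onto $O$, and there it is bi-Lipschitz and measure preserving. If $\pa_tU=\diver Z$ holds weakly in $O\cap B$ for a ball $B$, with no flux through $\pa O$, then a change of variables in each half-space gives
\begin{equation}\label{2.fold}
  \pa_t(U\circ\Theta)=\diver\big((D\Theta)^{-1}Z\circ\Theta\big)\quad\mbox{in }\Theta^{-1}(B)
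\end{equation}
in the sense of distributions. If $0\in\overline O$, we set $O_\rho=O\cap B_\rho(0)$ and $Q_\rho=O_\rho\times(-\rho^2,0)$. Note that $|O_\rho|\ge c\rho^d$. We first record a consequence of the De Giorgi--Nash theorem.

\begin{lemma}[Linear problem]\label{lem.lin}
Let $\cpt\subset\dom$ be compact. There exist $\alpha$, $\theta_0\in(0,1/4]$ and $C_1>0$ with the following property. If $b\in\cpt$ and $V\in L^2(-1/16,0;H^1(O_{1/4}))$ satisfies
$$
  \int_{Q_{1/4}}\big(V\cdot\pa_t\varphi-A(b)\na V:\na\varphi\big)=0
  \quad\mbox{for all }\varphi\in C_c^\infty(B_{1/4}\times(-1/16,0);\R^n),
$$
then $\operatorname{osc}_{Q_\theta}V\le C_1\theta^{2\alpha}\|V\|_{L^2(Q_{1/4})}$ for $0<\theta\le\theta_0$.
\end{lemma}

\begin{proof}
The matrix $A(b)$ is similar to the symmetric positive definite matrix $(h'')^{1/2}M(h'')^{1/2}$, evaluated at $b$. Hence the system decouples into heat equations, with bounds that are uniform in $b\in\cpt$. By \eqref{2.fold}, each of them becomes a scalar, uniformly parabolic equation in divergence form with bounded measurable coefficients. For such equations, an interior H\"older norm is bounded by the $L^2$ norm, with exponent and constant depending only on the dimension, the ellipticity, and the distance to the parabolic boundary \cite[Chap.~III, \S\S8, 10]{LSU68}.
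\end{proof}

\subsection{Steady state and pointwise estimates}

\begin{lemma}\label{lem.steady}
The map $h':\dom\to\R^n$ is a $C^2$ diffeomorphism, and there is exactly one $\mu\in\R^n$ such that $u^\infty=(h')^{-1}(\mu-\Phi)$ has mean $\bar u$.
\end{lemma}

\begin{proof}
We have $h''\ge\operatorname{diag}(1/u_i)\ge I$, so $h'$ is an injective local diffeomorphism. It is also proper. Indeed, $\max_i\pa_ih\to\infty$ if $u_0\to0$, while $\pa_ih\to-\infty$ if $u_i\to0$ and $u_0$ stays away from zero. Hence $h'$ is onto. The Legendre transform $\widetilde h$ of $h$ is strictly convex with $\widetilde h'=(h')^{-1}$, and $\widetilde h(\xi)\ge\xi\cdot\bar u+c|\xi|-C$ since $\bar u$ is an interior point. Thus $\mu\mapsto\fint_\Omega\widetilde h(\mu-\Phi)dx-\mu\cdot\bar u$ has exactly one critical point.
\end{proof}

In particular, $u^\infty(\overline\Omega)$ is a compact subset of $\dom$, and $|\na u^\infty|\le C|\na\Phi|$. We fix $\delta>0$ such that the closed $3\delta$-neighborhood $\cpt$ of $u^\infty(\overline\Omega)$ lies in $\dom$, and we take $\alpha$ from Lemma \ref{lem.lin}. Set
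$$
  v=u-u^\infty,\qquad \bad=\{(x,t):|v(x,t)|\ge3\delta\},\qquad \widehat w=w/\sqrt{q(u_0^\infty)}.
$$
Then $\int_\Omega v(t)dx=0$ by mass conservation. We also fix a smooth function $\vartheta:\R^n\to[0,1]$ with $\vartheta(z)=1$ for $|z|\le2\delta$ and $\vartheta(z)=0$ for $|z|\ge3\delta$.

Gradients of $u$ are understood as follows. On $\{w>\eps\}$, the function $\sqrt{u_i}$ agrees with the Sobolev function $w\sqrt{u_i}/\max\{w,\eps\}$. This defines $\na\sqrt{u_i}$ on $\{w>0\}$, and we set $\na\sqrt{u_i}=0$ on $\{w=0\}$. Gradients of functions of $u$ are then defined by the usual rules. We have $w\na\sqrt{u_i}=\na(w\sqrt{u_i})-\sqrt{u_i}\na w\in L^2(\Omega\times(0,T))$. If $f$ is of class $C^1$, then $wf(u,\Phi)\in L^2(0,T;H^1(\Omega))$ and the product rule holds, as follows by letting $\eps\to0$ in $(w-\eps)_+f(u,\Phi)$. This applies in particular to $C^1$ functions of $(u,u^\infty)$ that vanish for small $u_0$, such as $\vartheta(v)$.

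With these conventions, $F_i=\sqrt{m_i}\,G_i$, where
\begin{equation}\label{2.G}
  G_i=\sqrt{D_ip_i}\,\big(2w\na\sqrt{u_i}-2\sqrt{u_i}\na w+w\sqrt{u_i}\na(\log p_i+\Phi_i)\big)
  \in L^2(\Omega\times(0,T)).
\end{equation}
We have $G_i=\sqrt{m_i}\na(\pa_ih(u)-\pa_ih(u^\infty))$ on $\{m_i>0\}$ and $G_i=0$ a.e.\ on $\{m_i=0\}$. A product containing one of the factors $w$, $m_i$, $F_i$ is understood to be zero where that factor vanishes.

\begin{lemma}\label{lem.point}
It holds almost everywhere that
\begin{align}
  w|\na u|+|\na w|&\le C(|G|+|\na\Phi|), \label{2.p1}\\
  w|\na v|+|\na\widehat w|&\le C(|G|+|\na\Phi||v|), \label{2.p2}\\
  |F-A(u)\na v|&\le C|\na\Phi||v|\quad\mbox{outside }\bad. \label{2.p3}
\end{align}
\end{lemma}

\begin{proof}
Summing over those $i$ with $u_i>0$ and using $h''\ge\operatorname{diag}(1/u_i)$, we find that
$$
  4q\sum_i|\na\sqrt{u_i}|^2\le q\sum_i\na u_i\cdot\na\pa_ih(u)
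  \le C\sum_iw|\na\sqrt{u_i}|\,(|G|+|\na\Phi|).
$$
This bounds $w|\na\sqrt{u_i}|$ and hence $w|\na u|$. The bound for $|\na w|$ follows from \eqref{2.G} if $u_0\le1/2$, since then $u_i\ge1/(2n)$ for some $i$, and from $|\na w|\le Cw|\na u|$ if $u_0>1/2$. This proves \eqref{2.p1}, which implies \eqref{2.p2} on $\bad$. Outside $\bad$, we have $u\in\cpt$ and
\begin{align*}
  F&=A(u)\na v+M(u)\big(h''(u)-h''(u^\infty)\big)\na u^\infty,\\
  2\na\log\widehat w&=(q'/q)(u_0)\na u_0-(q'/q)(u_0^\infty)\na u_0^\infty.
\end{align*}
These identities give \eqref{2.p3} and \eqref{2.p2}, as $A^{-1}$ is bounded on $\cpt$.
\end{proof}

\subsection{Chain rule and entropy equality}

We use the representative of $u$ that is weakly continuous from $[0,\infty)$ to $L^2(\Omega)$. It takes values in $\overline\dom$ for every $t$.

\begin{lemma}[Chain rule]\label{lem.chain}
Let $0\le s<t$ and $\eta\in C^2(\overline\dom\times\R^k)$. Let $Y:\Omega\times(s,t)\to\R^k$ be bounded with $\na Y\in L^2$ and $\pa_tY\in L^\infty$. Then
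\begin{equation}\label{2.chain}
  \int_\Omega\eta(u,Y)dx\,\bigg|_s^t=\int_s^t\int_\Omega\bigg(\pa_Y\eta(u,Y)\cdot\pa_tY
  -\sum_{i=1}^n\na\big[\pa_i\eta(u,Y)\big]\cdot F_i\bigg).
\end{equation}
\end{lemma}

\begin{proof}
By a partition of unity and \eqref{2.fold}, it suffices to treat $\zeta(x)\eta(u,Y)$, where $\zeta$ is Lipschitz with compact support in an open subset of $\R^d$ in which $\pa_tu_i=\diver(wZ_i)$ with $Z_i$, $\na w$, $\na(wu)\in L^2$. Let a superscript $\eps$ denote convolution in $x$ with $\eps^{-d}\rho(\cdot/\eps)$, where $\rho$ is an even mollifier. Since $\pa_tu_i^\eps=\diver(wZ_i)^\eps$, the formula holds for $u^\eps$ with the fluxes $(wZ_i)^\eps$. Moreover, $u^\eps\to u$ boundedly and in $L^2_{\rm loc}$ at every time. To pass to the limit, we therefore only need to show that
\begin{equation}\label{2.comm}
  \na u_j^\eps\cdot(wZ_i)^\eps\to w\na u_j\cdot Z_i\quad\mbox{in }L^1(\operatorname{supp}\zeta\times(s,t)).
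\end{equation}
The quotients $w_\eps(x,z)=(w(x-\eps z)-w(x))/\eps$ converge to $-z\cdot\na w$ in $L^2$. Hence
$$
  w\na u_j^\eps=\na(wu_j)^\eps-\int\na\rho(z)w_\eps(x,z)u_j(x-\eps z)dz
  \to\na(wu_j)-u_j\na w=w\na u_j
$$
in $L^2$ and, because $\int z\rho(z)dz=0$,
$$
  R_\eps:=\frac{(wZ_i)^\eps-wZ_i^\eps}{\eps}=\int\rho(z)w_\eps(x,z)Z_i(x-\eps z)dz\to0\quad\mbox{in }L^1.
$$
The left-hand side of \eqref{2.comm} equals $w\na u_j^\eps\cdot Z_i^\eps+\eps\na u_j^\eps\cdot R_\eps$, and $\eps\na u_j^\eps$ is uniformly bounded. This proves \eqref{2.comm}.
\end{proof}

The choice $\eta=|u|^2$ shows that $t\mapsto\|u(t)\|_{L^2(\Omega)}$ is continuous, so $u\in C^0([0,\infty);L^2(\Omega))$.

Formula \eqref{2.chain} also holds for $\eta=f(Y)h(u)$ with $f\in C^2$. Indeed, define $h_\eps\in C^2(\overline\dom)$ by replacing $u_i$ by $u_i+\eps$ in the first sum of \eqref{1.h} and $q$ by $q_\eps=(q+\eps)/(1+\eps)\in[q,1]$. Then, uniformly in $\eps\in(0,1)$,
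$$
  -C\le h_\eps\le h+C,\quad \sqrt{m_i}|\pa_ih_\eps|\le C,\quad
  \sqrt{m_i}|\na\pa_ih_\eps(u)|\le C\Big(|\na w|+\sum_jw|\na\sqrt{u_j}|\Big).
$$
By \eqref{2.chain} for $h_\eps$ with $s=0$ and Fatou's lemma, $\int_\Omega h(u(t))dx$ is locally bounded in $t$. The claim then follows by dominated convergence. Applying it to $h^*(u|u^\infty)$, we obtain the entropy equality
\begin{equation}\label{2.ee}
  H(t)+\int_s^t\int_\Omega|G|^2=H(s)\quad\mbox{for all }0\le s<t.
\end{equation}

\subsection{Convergence in $L^p(\Omega)$}

\begin{lemma}\label{lem.poin}
For a.e.\ $t>0$, we have $\|v(t)\|_{L^2(\Omega)}\le C\|G(t)\|_{L^2(\Omega)}$.
\end{lemma}

\begin{proof}
We write $\|\cdot\|$ for the $L^2(\Omega)$ norm. As $v$ is bounded, we may assume that $\|G\|$ is small. Set $U_i=u_ip_i(u)\exp(-\pa_ih(u^\infty))$ and $\Sigma=q+\sum_jU_j$, so that $c\le\Sigma\le C$. The functions $V=q/\Sigma$ and $V_i=qU_i/\Sigma^2$ belong to $H^1(\Omega)$. On $\{w>0\}$, we put $z_i=U_i/q$ and find that
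$$
  V=\frac{1}{1+\sum_jz_j},\qquad V_i=z_iV^2,\qquad F_i=D_i\exp(\pa_ih(u^\infty))\,q^2\na z_i.
$$
It follows that $|\na V|+|\na V_i|\le CV^2\sum_j|\na z_j|\le C|G|$. On $\{w=0\}$, these gradients vanish a.e. The Poincar\'e inequality gives $\|V-\bar V\|+\|V_i-\bar V_i\|\le C\|G\|$, where bars denote mean values. Since $u_0$ has mean $\bar u_0>0$, we have $\bar V\ge c$. Hence the constants $k_i=\bar V_i/\bar V^2$ are bounded, and the identity $qV_i=U_iV^2$ shows that
$$
  R:=\sum_i|U_i-k_iq|=\bar V^{-2}\sum_i\big|U_i(\bar V^2-V^2)-q(\bar V_i-V_i)\big|
$$
satisfies $\|R\|\le C\|G\|$. As $\int_\Omega U_idx\ge c$ and $\|G\|$ is small, we also have $k_i\ge c$.

Let $\xi_i=\log k_i$ and $\widetilde u=(h')^{-1}(h'(u^\infty)+\xi)$. This function takes values in a fixed compact subset of $\dom$. We claim that $|u-\widetilde u|\le CR$. Only points at which $R$ is small need to be considered. There, $c\le\Sigma\le Cq+R$ implies that $q\ge c$ and $|z_i-k_i|\le CR$. Since $h''\ge I$,
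$$
  |u-\widetilde u|\le|h'(u)-h'(\widetilde u)|\le\sum_i|\log(z_i/k_i)|\le CR,
$$
as claimed. Finally, $\xi$ is constant and $|\xi|\le C|\widetilde u-u^\infty|$, so mass conservation yields
$$
  \|\widetilde u-u^\infty\|^2\le\int_\Omega\xi\cdot(\widetilde u-u^\infty)dx
  =\int_\Omega\xi\cdot(\widetilde u-u)dx\le C\|\widetilde u-u^\infty\|\,\|R\|.
$$
Thus $\|v\|\le\|u-\widetilde u\|+\|\widetilde u-u^\infty\|\le C\|G\|$.
\end{proof}

By \eqref{2.ee} and Lemma \ref{lem.poin},
\begin{equation}\label{2.int}
  \int_0^\infty\|v\|_{L^2(\Omega)}^2dt\le CH_0.
\end{equation}
Furthermore, Lemma \ref{lem.chain} and \eqref{2.p2} show that
$$
  \bigg|\frac{d}{dt}\|v\|_{L^2(\Omega)}^2\bigg|\le C\int_\Omega w|\na v||G|dx\le C\|G\|_{L^2(\Omega)}^2.
$$
Hence $\|v\|_{L^2(\Omega)}^2$ belongs to $W^{1,1}(0,\infty)$ and tends to zero. Since $v$ is bounded, part (i) of the theorem follows.

\subsection{Key lemma}

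From now on, we assume (H5$'$). Fix $x_0\in\overline\Omega$, $t_0\ge1$, and $0<r\le r_\Omega$. We rescale by $(x,t)\mapsto(x_0+rx,t_0+r^2t)$, keep the names of all functions, and compute $F$ and $G$ in the new variables. The equations and Lemmas \ref{lem.point} and \ref{lem.chain} are unchanged. In $B_1$, the domain is an epigraph $O$, and now
\begin{equation}\label{2.scale}
  |\na\Phi|+|\na u^\infty|\le Cr,\qquad \int_{O_1}h^*(u(t)|u^\infty)dx\le H_0r^{-d}.
\end{equation}
With $\kappa=(d+1)/(d+2)$, we define the mean value $y=y(r)$ and the excess $E=E(r)$ by
$$
  y=\fint_{Q_1}v,\qquad E^2=\fint_{Q_1}|v-y|^2+r|y|^2+\bigg(\frac{|\bad\cap Q_1|}{|Q_1|}\bigg)^\kappa.
$$
The next lemma takes the place of the Caccioppoli inequality.

\begin{lemma}\label{lem.key}
Let $|y|\le\delta$ and $E\le r^\alpha$. Then there is a function $\psi:Q_{1/2}\to[0,1]$, vanishing on $\bad$, such that $\psi$ and $\pi=\psi(v-y)$ belong to $L^2(-1/4,0;H^1(O_{1/2}))$ and
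\begin{equation}\label{2.key}
  \sup_{-1/4\le t\le0}\int_{O_{1/2}}\big(|v-y|^2+1_{\{\psi\ne1\}}\big)
  +\int_{Q_{1/2}}\big(|\na\psi|^2+|\na\pi|^2+1_{\{\psi\ne1\}}|F|\big)\le CE^2.
\end{equation}
\end{lemma}

\begin{proof}
If $E=0$, then $v=0$ in $Q_1$ and we take $\psi=1$. Let $E>0$. We set
$$
  b=u^\infty+y,\quad h_b=h^*(u|b),\quad g=|v-y|+r|y|,\quad L=-\log q(u_0),\quad F_0=-\sum_{i=1}^nF_i,
$$
and we introduce the flux and the production of the relative entropy $h_b$,
$$
  J=\sum_{i=1}^n(\pa_ih(u)-\pa_ih(b))F_i,\qquad P=\sum_{i=1}^n\na(\pa_ih(u)-\pa_ih(b))\cdot F_i.
$$
Observe that $b\in\cpt$, $r|v|\le g$, $\int_{Q_1}g^2\le CE^2$, and $g\ge|v-y|\ge2\delta$ on $\bad$. We claim that
\begin{align}
  &\tfrac12|v-y|^2\le h_b\le C(1+L),\qquad qh_b\le Cg^2, \label{2.hb}\\
  &|J+LF_0|\le Cw|G|,\qquad |J|\le Cg|G|,\qquad P\ge\tfrac12|G|^2-Cg^2. \label{2.JP}
\end{align}
The two-sided bound for $h_b$ follows from $h''\ge I$ and the monotonicity of $q$. The bound for $J+LF_0$ follows from $\pa_ih(u)=\log(u_ip_i)+L$ and $|F_i|\le Cw\sqrt{u_i}|G|$. Since $wL\le C$, these imply the bounds for $qh_b$ and $J$ on $\bad$. Outside $\bad$, the latter are Taylor estimates. The bound for $P$ is a consequence of $|\na(h'(b)-h'(u^\infty))|\le Cr|y|$.

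\emph{Step 1: Bounded entropy density.} If $\log q\in L^1(0,1)$, then $h_b$ is bounded and hence $h_b\le Cg^2$. We apply \eqref{2.chain} to $\zeta^2h_b$, where $\zeta$ is a smooth cutoff function that equals one in $Q_{1/2}$ and vanishes near $t=-1$ and outside $B_1$. By \eqref{2.JP} and Young's inequality,
$$
  \sup_{-1/4\le t\le0}\int_{O_{1/2}}|v-y|^2+\int_{Q_{1/2}}|G|^2\le CE^2.
$$
Take $\psi=\vartheta(v)$. Since $|v-y|>\delta$ on $\{\psi\ne1\}$, estimate \eqref{2.key} follows from \eqref{2.p2} and the Cauchy--Schwarz inequality. In the remaining steps, we assume that $q(s)/q'(s)\to0$ as $s\to0$.

\emph{Step 2: The weight.} Fix $N\in[1/2,1)$ such that $(2+d/\alpha)(1-N)\le1/(d+1)$, and set $\Lambda=E^{-2(2+d/\alpha)}\ge1$. Since $r^{-d}\le E^{-d/\alpha}$ and $|\bad\cap Q_1|\le CE^{2+2/(d+1)}$,
\begin{equation}\label{2.Lam}
  \Lambda^{-N}r^{-d}\le E^2,\qquad \Lambda^{1-N}|\bad\cap Q_1|\le CE^2.
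\end{equation}
We use four parameters $\beta\ge1$, $\tau\in(0,1]$, $K\ge1$, and $S_0\ge2/\tau$, as well as an initial time $t_1\in(-1,-1/2)$. Until the parameters are fixed in Step 4, the constants do not depend on them. For $t_1\le t\le0$, define
$$
  \sigma(x,t)=e^{-\Lambda}+\int_{t_1}^t\widehat w(x,s)^2ds,\qquad
  S=S_0+\log\frac{\sigma_*}{\sigma},\qquad \omega=S^{-N},
$$
where $\sigma_*=1+1/\min q(u_0^\infty)$ is an upper bound for $\sigma$. Then $S\ge S_0$, and $S$ is admissible as a component of $Y$ in Lemma \ref{lem.chain}. Moreover, $L-S\le\log(\sigma/q)$, and therefore
\begin{equation}\label{2.LS}
  q(L-S)_++q(L-S)_+^2\le C\sigma.
\end{equation}
For a.e.\ $x$, the function $\Psi=\omega|\na\sigma|^2/\sigma=\omega\sigma|\na S|^2$ vanishes at $t_1$ and, as $N/S\le1/2$,
$$
  \pa_t\Psi=-4\omega\widehat w\na\widehat w\cdot\na S-\Big(1-\frac NS\Big)\omega\widehat w^2|\na S|^2
  \le16\omega|\na\widehat w|^2-\frac14\omega\widehat w^2|\na S|^2.
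$$
Integration in time bounds both $\sup\Psi$ and $\int\omega\widehat w^2|\na S|^2$. Setting $\Gamma=\sqrt{q+\sigma}\,|\na S|$ and using \eqref{2.p2}, we obtain the Hardy inequality
\begin{equation}\label{2.hardy}
  \int_{t_1}^t\omega\Gamma^2ds\le C_H\int_{t_1}^t\omega(|G|^2+g^2)ds
  \quad\mbox{for a.e. }x\mbox{ and all }t\in[t_1,0].
\end{equation}

Let $a(u)=\sum_iD_iu_ip_i(u)$. Choose $C_a\ge0$ such that $a\le e^{C_a}$ on $\overline\dom$ and $a\ge e^{-C_a}$ for $u_0\le1/2$, and set $\mathcal Z=\{K+2C_a+1<L\le2S\}$. Then $L\le CK+2(L-S)_++2S1_{\mathcal Z}$. Since $|\na\omega|\le\omega|\na S|/S$ and $|F_0|\le Cw|G|$, estimates \eqref{2.JP} and \eqref{2.LS} give
\begin{equation}\label{2.err}
  |J\cdot\na\omega|\le\frac{CK}{S_0}\omega\Gamma|G|+2\omega\Gamma\frac{|F_0|}{w}1_{\mathcal Z}.
\end{equation}
The last term has no small factor. We absorb it by an additional entropy.

\emph{Step 3: Correction of the entropy.} Let $s_K=q^{-1}(e^{-K})$ and $\eps_K=s_K+\sup_{(0,s_K]}q/q'$. By assumption, $\eps_K\to0$ as $K\to\infty$. We take $K$ so large that $\eps_K<1/2$ and $s_K<\min_\cpt u_0$. Fix a smooth function $f$ with $f=0$ on $(-\infty,0]$, $0\le f'\le1$, and $f'=1$ on $[1,\infty)$. Define
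\begin{align*}
  &\ell(u,s)=\log\frac{a(u)}{q(s)}-C_a-K,\qquad \phi(\ell,S)=\beta\int_0^{f(\ell)}(z+\tau S)^{-N}dz,\\
  &\eta(u,S)=\int_{u_0}^1\phi(\ell(u,s),S)ds.
\end{align*}
The last integrand vanishes for $s\ge s_K$. Thus $\eta=0$ for $u_0\ge s_K$, and in particular outside $\bad$. With $\beta_*=\beta\tau^{-N}$, differentiation and $\tau S\ge1$ show that
\begin{align*}
  &0\le\phi\le\beta_*\omega\ell_+,\qquad
  |\phi_S|\le\min\big\{\beta\tau^{1-N}\omega,\ \beta_*\ell_+NS^{-N-1}\big\},\\
  &\phi_\ell\ge0,\qquad \phi_\ell+|\phi_{\ell\ell}|+|\phi_{\ell S}|\le C\beta_*\omega,\qquad
  \phi_\ell\ge\beta\omega/3\quad\mbox{if }1\le\ell\le2S.
\end{align*}
We have $\ell(u,s)_+\le|\log q(s)|$, and $\int_{u_0}^1|\log q(s)|ds\le C+h_b\le Ch_b$ on $\bad$. Hence
\begin{equation}\label{2.eta}
  0\le\eta\le C\beta_*\omega h_b,\qquad |\pa_S\eta\,\pa_tS|\le C\beta_*h_b\pa_t\omega.
\end{equation}

Let $0<u_0<s_K$ and abbreviate $\ell=\ell(u,u_0)$. Then
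$$
  \pa_i\eta=\phi(\ell,S)+R\,\pa_i\log a,\qquad R=\int_{u_0}^{s_K}\phi_\ell(\ell(u,s),S)ds.
$$
Using $wL\le C$ and $g\ge2\delta$, we infer that
\begin{equation}\label{2.etaflux}
  \Big|\sum_i\pa_i\eta\,F_i\Big|\le C\beta_*\omega g|G|.
\end{equation}
The production of $\eta$ is
$$
  P_\eta:=\sum_i\na[\pa_i\eta]\cdot F_i
  =-\phi_\ell\na\ell\cdot F_0-\phi_S\na S\cdot F_0+\sum_i\na(R\,\pa_i\log a)\cdot F_i.
$$
The function $\ell$ was chosen so that $F_0=-aq\na\ell-\sum_im_i\na\Phi_i$. Consequently,
$$
  -\na\ell\cdot F_0\ge c|F_0|^2/q-Cg|G|.
$$
On $\mathcal Z$, we have $u_0<s_K$ and $1\le\ell\le2S$, so $\phi_\ell\ge\beta\omega/3$ there. For the last term of $P_\eta$, we use
\begin{equation}\label{2.R}
  |\na(R\,\pa_i\log a)|\le C\beta_*\omega\big(|\na u_0|+s_K|\na u|+s_K|\na S|\big),\qquad
  w|\na u_0|=\frac{2q(u_0)}{q'(u_0)}|\na w|,
\end{equation}
together with \eqref{2.p1}. Altogether,
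\begin{equation}\label{2.Peta}
  P_\eta\ge c\beta\omega\frac{|F_0|^2}{q}1_{\mathcal Z}
  -C\omega\big(\beta\tau^{1-N}\Gamma+\beta_*\eps_K(|G|+\Gamma)+\beta_*g\big)|G|.
\end{equation}
Estimates \eqref{2.etaflux} and \eqref{2.Peta} are trivial if $u_0=0$ or $u_0\ge s_K$.

The chain rule \eqref{2.chain} holds for $\eta$ multiplied by a cutoff function. Indeed, replacing $q$ by $q_\eps$ in $\ell(u,s)$ gives $C^2$ functions $\eta_\eps$. Up to a factor independent of $\eps$, the quantities $\eta_\eps+|\pa_S\eta_\eps|$, $w|\pa_i\eta_\eps|$, and $w|\na[\pa_i\eta_\eps]|$ are bounded by $h_b$, $1$, and $|\na w|+w|\na u|+|\na S|$, respectively. Thus dominated convergence applies.

\emph{Step 4: Weighted entropy estimate.} We combine \eqref{2.JP}, \eqref{2.err}, and \eqref{2.Peta}, applying Young's inequality to the last term of \eqref{2.err}:
\begin{align*}
  \omega P+J\cdot\na\omega+P_\eta&\ge\tfrac12\omega|G|^2-C_2\eps_*\omega(|G|^2+\Gamma^2)
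  -C\beta_*\omega g|G|-Cg^2,\\
  \eps_*&:=\frac1\beta+\beta\tau^{1-N}+\beta\tau^{-N}\eps_K+\frac{K}{S_0}.
\end{align*}
Since $N<1$, we can choose $\beta$, $\tau$, $K$, $S_0$, in this order, such that $C_2(1+C_H)\eps_*\le1/4$. These parameters are independent of $r$, $E$, $\Lambda$, and $t_1$, and from now on constants may depend on them.

Let $\zeta\in C_c^\infty(B_1)$ equal one in $B_{1/2}$. We apply \eqref{2.chain} to $\zeta^2(\omega h_b+\eta)$ on $(t_1,t)$. The term with $\Gamma^2$ is absorbed by \eqref{2.hardy}. By \eqref{2.JP} and \eqref{2.etaflux}, the terms containing $\na\zeta$ are bounded by $C|\zeta|\omega g|G|$. Young's inequality, \eqref{2.eta}, and another use of \eqref{2.hardy} lead to
\begin{equation}\label{2.west}
\begin{aligned}
  \sup_{t_1\le t\le0}\int_{O_{1/2}}\omega h_b&+\int_{t_1}^0\int_{O_{1/2}}\omega(|G|^2+\Gamma^2)\\
  &\le CE^2+C\int_{O_1}(\omega h_b)(t_1)+C\int_{t_1}^0\int_{O_1}h_b\pa_t\omega.
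\end{aligned}
\end{equation}

\emph{Step 5: Choice of $t_1$.} We show that the right-hand side of \eqref{2.west} is at most $CE^2$ for a suitable $t_1$. Since $\omega(t_1)\le\Lambda^{-N}$ and $h_b\le C+h^*(u|u^\infty)$, the second term is bounded by $C\Lambda^{-N}r^{-d}\le CE^2$, in view of \eqref{2.scale} and \eqref{2.Lam}. For the third term, let
$$
  X=X(t_1)=\bigg\{x\in O_1:\int_{t_1}^t1_\bad(x,s)ds>\frac{t-t_1}{2}\mbox{ for some }t\in(t_1,0]\bigg\}.
$$
The weak $L^1$ estimate for the maximal function in time gives $\int_{-1}^{-1/2}|X(t_1)|dt_1\le C|\bad\cap Q_1|$. The kernel $k(s)=s^{-1}(1+|\log s|)^{-1-N}$ is integrable on $(0,1)$. By Fubini's theorem and Chebyshev's inequality, we can therefore choose $t_1$ such that
\begin{equation}\label{2.t1}
  |X|\le C|\bad\cap Q_1|,\qquad \int_{t_1}^0\int_{O_1}k(t-t_1)g^2\le CE^2.
\end{equation}

Fix $c_1\in(0,1)$ such that $\widehat w^2\ge2c_1$ outside $\bad$. If $x\notin X$, then $\sigma\ge c_1(t-t_1)$. Since $\sigma S^{N+1}$ is an increasing function of $\sigma$, we deduce from \eqref{2.hb} that
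$$
  h_b\pa_t\omega=\frac{N\widehat w^2h_b}{\sigma S^{N+1}}\le Ck(t-t_1)g^2.
$$
If $x\in X$, we use $h_b\le C(S+(L-S)_+)$ and \eqref{2.LS} to find that
$$
  \int_{t_1}^0h_b\pa_t\omega\,dt\le C\int_{S_0}^{S_0+\log\sigma_*+\Lambda}S^{-N}dS+C\le C\Lambda^{1-N}.
$$
By \eqref{2.t1} and \eqref{2.Lam}, both sets contribute at most $CE^2$.

\emph{Step 6: The function $\psi$.} Set $\psi=\vartheta(v)\varrho(\sigma)$, where $\varrho:\R\to[0,1]$ is smooth, $\varrho=0$ on $(-\infty,c_1/8]$, and $\varrho=1$ on $[c_1/4,\infty)$. If $t\ge-1/4$ and $x\notin X$, then $\sigma\ge c_1/4$. Thus $\psi\ne1$ implies that $x\in X$ or $|v-y|>\delta$. On $\{\sigma\ge c_1/8\}$, we have $\omega\ge c$ and, by \eqref{2.p2}, $|\na\psi|+|\na\pi|\le C(|G|+g+\Gamma)$. Elsewhere, these gradients vanish. As $|X|\le CE^2$, estimate \eqref{2.west} bounds all terms in \eqref{2.key} except the last one. For that term, we observe that
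$$
  \int_{t_1}^0\frac q\omega\,dt\le\int_0^{\sigma_*}\Big(S_0+\log\frac{\sigma_*}{\sigma}\Big)^Nd\sigma\le C.
$$
Using this bound for $x\in X$ and $\omega\ge c$ for $x\notin X$, we conclude that
$$
  \int_{Q_{1/2}}1_{\{\psi\ne1\}}|F|\le C\bigg(\int_{Q_{1/2}}\omega|G|^2\bigg)^{1/2}
  \bigg(\int_{Q_{1/2}}1_{\{\psi\ne1\}}\frac q\omega\bigg)^{1/2}\le CE^2.
$$
This completes the proof.
\end{proof}

\subsection{Decay of the excess}

We fix $\theta\le\theta_0$ such that $C_1^2|B_1|\theta^{4\alpha}+2\theta<\theta^{2\alpha}$, where $\theta_0$ and $C_1$ come from Lemma \ref{lem.lin}.

\begin{lemma}\label{lem.decay}
There exists $\eps_0\in(0,\min\{\delta,r_\Omega\}]$, independent of $u$, $x_0$, and $t_0$, such that $r\le\eps_0$, $|y(r)|\le\eps_0$, and $E(r)\le r^\alpha$ imply $E(\theta r)\le\theta^\alpha E(r)$.
\end{lemma}

\begin{proof}
We first draw some conclusions from Lemma \ref{lem.key}. The functions $\pi$ and $1-\psi$ are bounded by $CE$ in $L^\infty(L^2)\cap L^2(H^1)$ on $Q_{1/2}$. After cutting off and folding, the Gagliardo--Nirenberg inequality bounds them by $CE$ in $L^p(Q_{1/4})$ for $p=2+4/d$. Since $|v-y-\pi|\le C(1-\psi)$ and $\psi=0$ on $\bad$,
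\begin{equation}\label{2.b1}
  \|v-y\|_{L^p(Q_{1/4})}\le CE,\quad |\bad\cap Q_{1/4}|\le CE^p,\quad
  \|v-y-\pi\|_{L^1(Q_{1/2})}\le CE^2.
\end{equation}
Let $b_*\in\cpt$ be the value of $u^\infty$ at the center of $B_1$. Almost everywhere on $\{\psi=1\}$, we have $\na\pi=\na v$ and $|A(u)-A(b_*)|\le C(|v-y|+|y|+r)$. We use \eqref{2.p3} and $r|y|\le\sqrt rE$ on this set, and \eqref{2.key} on its complement, to obtain
\begin{equation}\label{2.b2}
  \|F-A(b_*)\na\pi\|_{L^1(Q_{1/2})}\le CE\big(E+|y|+\sqrt r\big).
\end{equation}

Suppose that the lemma is false. Then there are solutions and cylinders, indexed by $k$, with $r_k\to0$, $y_k\to0$, $0<E_k\le r_k^\alpha$, and $E(\theta r_k)>\theta^\alpha E_k$. Replacing the graphs $\gamma_k$ of the rescaled domains by $\max\{\gamma_k,-2\}$ changes nothing in $B_1$. For a subsequence, $\gamma_k$ then converges locally uniformly, which defines a limit epigraph with cylinders $Q_\rho$, and $b_{*,k}\to b_*$.

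Set $V_k=(v_k-y_k)/E_k$. Then $\pa_tV_k=\diver(F_k/E_k)$, where $F_k/E_k$ is bounded in $L^1$ by \eqref{2.b2} and \eqref{2.key}. Hence, for fixed $\eps$, the spatial mollifications $V_k^\eps$ are bounded in $W^{1,1}$ on compact subsets of $Q_{1/4}$. On such subsets, $\limsup_k\|V_k-V_k^\eps\|_{L^1}\le C\eps$, because $V_k-\pi_k/E_k\to0$ in $L^1$ and $\na\pi_k/E_k$ is bounded in $L^2$. Thus $(V_k)$ is relatively compact in $L^1_{\rm loc}(Q_{1/4})$. We extend all functions and gradients by zero. The $L^p$ bound in \eqref{2.b1} gives, for a subsequence,
$$
  V_k\to V\mbox{ strongly},\qquad \na\pi_k/E_k\rightharpoonup\na V\mbox{ weakly}
  \qquad\mbox{in }L^2(B_{1/4}\times(-1/16,0)).
$$
By \eqref{2.b2}, the limit solves the linear problem of Lemma \ref{lem.lin} with $b=b_*$, and $\|V\|_{L^2(Q_{1/4})}^2\le|B_1|$.

We now examine the three terms of $E(\theta r_k)^2/E_k^2$. The first converges to the variance of $V$ on $Q_\theta$, which is at most $C_1^2|B_1|\theta^{4\alpha}$. The second is at most $2\theta+Cr_k$, since $|y(\theta r_k)-y_k|\le CE_k$. The third is at most $CE_k^{p\kappa-2}=CE_k^{2/d}$ by \eqref{2.b1}. The choice of $\theta$ now gives $E(\theta r_k)<\theta^\alpha E_k$ for large $k$, a contradiction.
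\end{proof}

We return to the original variables and define, for $t_0\ge1$,
$$
  \mathcal N(t_0)=\|v\|_{L^2(\Omega\times(t_0-1,t_0))}+\big|\bad\cap(\Omega\times(t_0-1,t_0))\big|^{\kappa/2}.
$$

\begin{lemma}\label{lem.hold}
There exists $\eps_1>0$ such that $\mathcal N(t_0)\le\eps_1$ implies $\|v(t_0)\|_{C^{0,\alpha}(\overline\Omega)}\le C\mathcal N(t_0)$.
\end{lemma}

\begin{proof}
Let $x_0\in\overline\Omega$, $r_j=\theta^j\eps_0$, and $\mathcal N=\mathcal N(t_0)$. We have $E(r_0)+|y(r_0)|\le C\mathcal N$ and $|y(r_{j+1})-y(r_j)|\le CE(r_j)$. If $\eps_1$ is small, Lemma \ref{lem.decay} and induction show that
$$
  E(r_j)\le\theta^{j\alpha}E(r_0)\le r_j^\alpha,\qquad |y(r_j)|\le C\mathcal N\le\eps_0\qquad\mbox{for all }j\ge0.
$$
The first term of \eqref{2.key}, taken at the final time, then gives
$$
  \fint_{\Omega\cap B_{r_j/2}(x_0)}|v(t_0)-y(r_j)|^2dx\le C\mathcal N^2r_j^{2\alpha}.
$$
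Hence $|v(t_0)|\le C\mathcal N$ at every Lebesgue point. By Campanato's characterization of H\"older spaces on Lipschitz domains \cite{Cam63}, the same inequality bounds the $C^{0,\alpha}$ seminorm of $v(t_0)$ by $C\mathcal N$.
\end{proof}

\subsection{Convergence in $C^{0,\alpha}(\overline\Omega)$}

By Chebyshev's inequality, $\mathcal N(t)\le C\|v\|_{L^2(\Omega\times(t-1,t))}^\kappa$. Let $\eps>0$ be small. By \eqref{2.int}, there is $t_0\in[1,1+C\eps^{-2}]$ with $\|v\|_{L^2(\Omega\times(t_0-1,t_0))}\le\eps$. Lemma \ref{lem.hold} gives $|v(t_0)|\le C\eps^\kappa$ and hence $H(t_0)\le C\eps^{2\kappa}$. Since $H$ is nonincreasing and $\|v\|_{L^2(\Omega)}^2\le2H$, the lemma applies at every $t\ge t_0+1$ and yields $|v(t)|\le C\eps^{\kappa^2}$. We fix $\eps$ such that this bound is at most $\delta$. Then the second term of $\mathcal N(t)$ vanishes for $t\ge t_0+2$. We have found a constant $T\ge1$ such that
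\begin{equation}\label{2.smooth}
  |v(t)|\le\delta,\qquad \|v(t)\|_{C^{0,\alpha}(\overline\Omega)}\le C\sqrt{H(t-1)}\qquad\mbox{for }t\ge T.
\end{equation}
In particular, $u(t)\in\cpt$, which is the lower bound in part (ii). For $t\ge T$, Lemma \ref{lem.poin} gives $H\le C\|v\|_{L^2(\Omega)}^2\le-CH'$. Thus $H$ decays exponentially, and so does $\eps(t):=\|v(t)\|_{L^\infty(\Omega)}$.

To identify the rate, we introduce $z=\vartheta(v)(h'(u)-h'(u^\infty))\in L^2_{\rm loc}([0,\infty);H^1(\Omega))$. Almost everywhere in $\Omega\times(0,\infty)$,
\begin{equation}\label{2.z}
  |v-Wz|\le C|v|^2,\qquad |F-M(u^\infty)\na z|\le C|v|(|G|+|v|).
\end{equation}
For $|v|\le2\delta$, this follows from a Taylor expansion and $F=M(u)\na z$. For $|v|>2\delta$, it follows from \eqref{2.p2}. By mass conservation, $|\int_\Omega Wz\,dx|\le C\|v\|_{L^2(\Omega)}^2$. For $t\ge T$, we have $|G|^2=\sum_im_i(u)|\na z_i|^2$ and $2h^*(u|u^\infty)\le z\cdot Wz+C|v|^3$. Therefore, by \eqref{1.lam} and Lemma \ref{lem.poin},
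\begin{align*}
  2\lambda H&\le\sum_{i=1}^n\int_\Omega m_i(u^\infty)|\na z_i|^2dx
  +C\bigg|\int_\Omega Wz\,dx\bigg|^2+C\eps(t)\|v\|_{L^2(\Omega)}^2\\
  &\le(1+C\eps(t))\|G\|_{L^2(\Omega)}^2.
\end{align*}
Hence $H'\le-2\lambda(1-C\eps(t))H$ for a.e.\ $t\ge T$. Since $\int_T^\infty\eps(t)dt\le C$ and $H$ is nonincreasing,
\begin{equation}\label{2.H}
  H(t)\le CH(0)e^{-2\lambda t}\quad\mbox{for all }t\ge0.
\end{equation}
Together with \eqref{2.smooth}, this proves part (ii).

\subsection{Optimality of the rate}

Let $(e_j)\subset H^1(\Omega;\R^n)$ be a complete system of eigenfunctions of the linearized problem, orthonormal in $L^2(\Omega)$ with weight $W$, with eigenvalues $\lambda_j$. Set $c_j(t)=\int_\Omega v(t)\cdot e_jdx$. If $\lambda_j=0$, then $e_j$ is constant and $c_j=0$. Otherwise $\lambda_j\ge\lambda$, and the test function $e_j$ gives
$$
  c_j'+\lambda_jc_j=\rho_j:=\lambda_j\int_\Omega(v-Wz)\cdot e_jdx-\int_\Omega(F-M(u^\infty)\na z):\na e_jdx.
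$$
By \eqref{2.z} and Lemma \ref{lem.poin},
$$
  |\rho_j|\le C_j\|G\|_{L^2(\Omega)}d_j(t),\qquad d_j(t)=\big\||v(t)|(|e_j|+|\na e_j|)\big\|_{L^2(\Omega)}.
$$
We have $\int_t^{t+1}\|G\|_{L^2(\Omega)}ds\le\sqrt{H(t)}$ by \eqref{2.ee}. Thus \eqref{2.H} and part (ii) imply that
\begin{equation}\label{2.rho}
  \int_0^\infty e^{\lambda t}|\rho_j|dt\le C_j\sqrt{H(0)}\Big(\sup_{t\le T}d_j(t)+\sqrt{H(0)}\Big)<\infty.
\end{equation}
By Duhamel's formula, $e^{\lambda t}c_j(t)$ converges to zero if $\lambda_j>\lambda$, and to
$$
  c_j^*=c_j(0)+\int_0^\infty e^{\lambda t}\rho_jdt\quad\mbox{if }\lambda_j=\lambda.
$$
The family $(e^{\lambda t}v(t))_{t\ge T}$ is relatively compact in $C^0(\overline\Omega)$ by part (ii). Since $(e_j)$ is complete, it converges uniformly to $We^*$, where $e^*=\sum_{\lambda_j=\lambda}c_j^*e_j$.

Finally, fix $j$ with $\lambda_j=\lambda$. As $e_j$ is not constant, there is a smooth function $v^0$ with mean zero and $\int_\Omega v^0\cdot e_jdx=1$. Let $u^0=u^\infty+\eps v^0$ with small $\eps>0$. Then $c_j(0)=\eps$ and $H(0)=O(\eps^2)$. For every corresponding weak solution, $v$ is bounded and $\sup_t\|v(t)\|_{L^2(\Omega)}=O(\eps)$. It follows that $\sup_td_j(t)\to0$ as $\eps\to0$, uniformly over these solutions. By \eqref{2.rho}, $c_j^*=\eps+o(\eps)\ne0$ for small $\eps$. This proves part (iii) and completes the proof of Theorem \ref{thm.main}.

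\begin{remark}[On Hypothesis (H5$'$)]\rm
If $\log q\in L^1(0,1)$, which is the case under Hypothesis (H5) of \cite{CJLL24}, then $h^*(u|u^\infty)\le C|v|^2$. Lemma \ref{lem.poin} is then an entropy--entropy production inequality, valid from $t=0$ on, and all constants depend on the initial datum only through $\bar u$.

One class of functions satisfying (H4) is not covered by parts (ii) and (iii): those for which $\log q$ is not integrable and, at the same time, $q/q'$ has no limit at zero. For them, we obtain only the convergence in part (i), and we do not know whether the exponential rate persists. The condition $q/q'\to0$ is used in a single place, namely to make the term $|\na u_0|$ in \eqref{2.R} small.
\qed\end{remark}

\end{document}
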